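# First Passage in the Presence of Correlated Jump Rate Fluctuations: A Sharp Criterion for a Finite Mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk on the half-line has a finite mean first-passage time when its jump rate is periodically redrawn from a distribution with tail exponent $\alpha<1/2$. Levit and Reuveni, who found this transition, conjectured that it persists for all rates with a finite relaxation time. Here, we prove a necessary and sufficient condition for a finite mean that covers every stationary rate with a finite correlation time, and every underlying search process. With a finite relaxation time, $\alpha<1/2$ always suffices, but the critical exponent is not universal: a solvable diffusing-diffusivity model places it anywhere between $1/2$ and $1$. When memory decays as $t^{-\gamma}$ with $\gamma>1$, the sharp sufficient condition becomes $\alpha<\gamma/(2\gamma+1)$.

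---

Send two walkers to look for the same target. Give their jump rates the same distribution, and let both rates forget their past equally fast. One would expect similar search times. Yet one walker may need a finite time on average while the other needs an infinite one.

At a constant rate, the mean first-passage time (MFPT) of a symmetric walk on the half-line diverges [1]. Fluctuating rates are described by the doubly stochastic continuous-time random walk (DSCTRW) [2] and, in continuous space, by diffusing diffusivity [3,4]. First passage in these models has been studied through the statistics of the time-integrated rate, mostly for rates of finite mean [5–7].

Heavy tails change the picture. Angstmann *et al.* [8] let a walker take an independent, power-law distributed number of steps in each time interval. Levit and Reuveni [9] redrew the rate of a DSCTRW at fixed intervals from a density $g(\lambda)\sim\lambda^{-1-\alpha}$. Both found a survival probability that decays as $t^{-1/2\alpha}$, and hence a finite MFPT exactly when $\alpha<1/2$. Both derivations rely on independence between intervals. Ref. [9] conjectured that the transition extends to all rates with a finite relaxation time, and to diffusing diffusivity. Stable limit laws are known for several classes of correlated Markov rates [10,11]. On their own they do not decide the question, because the MFPT is also sensitive to rare periods of slow motion.

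Here, we bound the MFPT from above and below for an arbitrary stationary rate. We use these bounds to settle the conjecture and to determine exactly which rate distributions guarantee a finite MFPT.

*The model.*—Let $T_0>0$ be the first-passage time of any search run at unit rate, and let $S_0(L)=P(T_0>L)$. We assume that $T_0$ is finite with probability one and has infinite mean. The main example is the simple symmetric walk, or standard Brownian motion, started a distance $x_0$ from an absorbing origin. For both, $S_0(L)\simeq x_0\sqrt{2/(\pi L)}$ at large $L$ [1]. Throughout, $\simeq$ means that a ratio tends to one, and $\asymp$ that it stays between two positive constants.

The rate $\lambda_t\ge0$ is a stationary process, independent of the search, with one-time distribution $g$. It need not be Markovian. The search runs on the clock $\Lambda_t=\int_0^t\lambda_r\,dr$, assumed finite, and ends when $\Lambda_t$ reaches $T_0$. Thus

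$$S(t)=\langle S_0(\Lambda_t)\rangle,\qquad \mathrm{MFPT}=\int_0^\infty S(t)\,dt. \tag{1}$$

This describes the DSCTRW, and also diffusion with diffusivity $\lambda_t/2$.

We use two standard measures of memory [12]. Both compare the history of the rate up to time $0$ with its future from time $t$ onward. The *maximal correlation* $\rho(t)$ is the supremum of the correlation coefficient between a function of the past and a function of the future. The *mixing coefficient* $a(t)$ is the supremum of $|P(E\cap E')-P(E)P(E')|$ over past events $E$ and future events $E'$. We define the relaxation time and the correlation time as

$$\tau_r=\int_0^\infty\rho(t)\,dt,\qquad \tau_c=\int_0^\infty a(t)\,dt. \tag{2}$$

Since $a\le\rho/4$, a finite $\tau_c$ is the weaker requirement. A rate driven by a reversible Markov process with spectral gap $1/\tau$ has $\rho(t)\le e^{-t/\tau}$, and so $\tau_r\le\tau$.

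*The median criterion.*—The mean of $\Lambda_t$ is infinite in all cases of interest. We work instead with its median $m(t)$, the smallest $L$ such that $P(\Lambda_t\le L)\ge1/2$. Our main result is (Appendix A)

$$\boxed{\;\tfrac12 J\le \mathrm{MFPT}\le 12J+24\tau_c,\qquad J\equiv\int_0^\infty S_0\big(m(t)\big)\,dt.\;} \tag{3}$$

The constants are the same for every search and every rate process. Whenever $\tau_c<\infty$, the MFPT is therefore finite if and only if $J$ is. On the half-line,

$$\mathrm{MFPT}<\infty\iff\int_0^\infty\frac{dt}{\sqrt{1+m(t)}}<\infty. \tag{4}$$

Since $\sqrt{m(t)}$ is the typical displacement of the free walker, Eq. (4) says that typical motion must be faster than ballistic.

The same argument controls the survival tail. If $S_0(m(t))\asymp t^{-b}$ and $a(t)=O(t^{-b})$, then $S(t)\asymp t^{-b}$. It also gives the prefactor. Suppose that $S_0(L)\simeq c_0L^{-\theta}$, that $t^{-1/\beta}\Lambda_t$ converges in distribution to some $\Xi>0$, and that $a(t)=O(t^{-\gamma})$ with $\gamma>\theta/\beta$. Then

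$$S(t)\simeq c_0\,\langle\Xi^{-\theta}\rangle\,t^{-\theta/\beta}. \tag{5}$$

*Finite relaxation time.*—We now ask how much is decided by $g$ alone. Let $Q(u)=\inf\{x\ge0:P(\lambda>x)\le u\}$ be the upper quantile of the rate, and define

$$M(u)=\big\langle\min[\lambda,Q(u)]\big\rangle,\qquad I_\eta=\int_1^\infty S_0\big(t\,M(t^{-\eta})\big)\,dt. \tag{6}$$

Every rate distribution falls into exactly one of three classes (Supplementary Section S3).

1. If $I_1<\infty$, the MFPT is finite for **every** rate process with $\tau_r<\infty$.
2. If $\langle\lambda\rangle<\infty$, the MFPT is infinite for **every** stationary rate process.
3. Otherwise, **both** outcomes occur. Independent resampling from $g$ gives an infinite MFPT. Another process with the same $g$, whose memory vanishes after any prescribed time $\tau$, gives a finite one.

Consider the half-line, with $P(\lambda>x)\asymp x^{-\alpha}$. For $\alpha<1$ we have $M(u)\asymp u^{1-1/\alpha}$, so $I_1<\infty$ exactly when $\alpha<1/2$. This proves the finite-mean side of the conjecture of Ref. [9]. The entire range $1/2\le\alpha\le1$, however, lies in the third class, so the infinite-mean side fails.

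The criterion also resolves the critical point. A tail $x^{-1/2}(\ln x)^b$ gives $tM(1/t)\asymp t^2(\ln t)^{2b}$, and belongs to the first class exactly when $b>1$. If $\rho$ decays exponentially, we further find $S(t)=O(t^{-1/2\alpha})$ for $\alpha<1$. The tail obtained in Refs. [8,9] is thus the slowest possible.

*Diffusing diffusivity.*—The third class contains natural models. Take the Feller process used in Refs. [5,6], but let the rate be a negative power of it:

$$dZ_t=\frac{\nu-Z_t}{\tau}\,dt+\sqrt{\frac{2Z_t}{\tau}}\,dB_t,\qquad \lambda_t=Z_t^{-\kappa},\qquad \kappa>\nu>1. \tag{7}$$

Here $B_t$ is a Brownian motion and $Z_t$ is stationary. The rate is continuous in time, reversible and Markovian. It has $\rho(t)=e^{-t/\tau}$ and tail exponent $\alpha=\nu/\kappa$. On the half-line we find (Supplementary Section S4)

$$S(t)\simeq\frac{\sqrt2\,x_0\,\Gamma\!\big(\frac1{2\beta}\big)}{\pi\beta\sqrt\tau}\left(\frac{At}{\tau}\right)^{-1/2\beta}, \tag{8}$$

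where

$$\beta=\frac{\nu-1}{\kappa-1},\qquad A=\frac{(\kappa-1)^{1-2\beta}\,\Gamma(1-\beta)}{\Gamma(\beta)\,\Gamma(\nu)}.$$

The MFPT is finite exactly when $\beta<1/2$, that is, when

$$\alpha<\alpha_c=\frac{\nu}{2\nu-1}. \tag{9}$$

As $\nu$ varies, $\alpha_c$ takes every value in $(1/2,1)$.

For example, let $\lambda_t\propto|\mathbf Y_t|^{-5}$, with $\mathbf Y_t$ a three-dimensional Ornstein–Uhlenbeck process, as in the minimal model of Ref. [4]. Then $\nu=3/2$, $\kappa=5/2$ and $\alpha=3/5$. Equation (8) gives $S(t)\asymp t^{-3/2}$ and a finite MFPT. Resampling from the same $g$ at Poisson rate $1/\tau$ leaves $\rho(t)$ unchanged, but gives $S(t)\asymp t^{-5/6}$ and an infinite MFPT. These are the two walkers of our opening paragraph.

Heuristically, the rate in Eq. (7) spends the same total time at high values as the resampled rate, but splits it into many brief visits. The first useful burst of steps therefore arrives sooner.

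*Long memory.*—Slowly decaying memory can have the opposite effect, by gathering the high rates into a few long episodes. Let $\gamma>1$. We find (Supplementary Section S3) that the MFPT is finite for every process with distribution $g$ and $a(t)=O(t^{-\gamma})$ if and only if

$$I_\eta<\infty,\qquad \eta=\frac{\gamma}{\gamma+1}. \tag{10}$$

For $S_0(L)\asymp L^{-\theta}$ with $\theta<1$, and tail exponent $\alpha$, this reads

$$\alpha<\frac{\theta\eta}{1-\theta+\theta\eta}. \tag{11}$$

Setting $\eta=1$ gives the condition $\alpha<\theta$ for a finite relaxation time. Table I collects the results for the half-line, where $\theta=1/2$. The requirement $\tau_c<\infty$ cannot be dropped: if we only know that $a(t)=O(1/t)$, no tail exponent guarantees a finite MFPT.

| Memory of the rate | MFPT always finite | Both outcomes occur | MFPT always infinite |
|---|---|---|---|
| $\tau_r<\infty$ | $\alpha<\frac12$ | $\frac12\le\alpha\le1$ | $\alpha>1$ |
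| $a(t)=O(t^{-\gamma})$, $\gamma>1$ | $\alpha<\frac{\gamma}{2\gamma+1}$ | $\frac{\gamma}{2\gamma+1}\le\alpha\le1$ | $\alpha>1$ |
| $\tau_c<\infty$ | $\alpha<\frac13$ | $\frac13\le\alpha\le1$ | $\alpha>1$ |

**Table I. Phase diagram on the half-line**, for stationary rates with $P(\lambda>x)\asymp x^{-\alpha}$.

*Conclusions and outlook.*—For rates with a finite correlation time, a single integral of the median clock decides whether the MFPT is finite. The threshold $\alpha_c=1/2$ of Refs. [8,9] is the worst case among rates with a finite relaxation time. Brief, frequent bursts can raise it as far as $1$, and long memory can lower it as far as $1/3$. Our proofs require the rate to be independent of the walker's position. Quenched heterogeneous media violate this assumption and remain open, as do aging rates.

## End Matter

*Appendix A: Proof of the median criterion.*—Since $S_0$ is nonincreasing and $P(\Lambda_t\le m(t))\ge1/2$, Eq. (1) gives

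$$S(t)\ge\tfrac12S_0\big(m(t)\big). \tag{12}$$

Integration yields the lower bound in Eq. (3). No assumption on memory is needed for it.

For the upper bound we use the classical device of separating two time blocks by a gap [13]. Let $F_L(t)=P(\Lambda_t<L)$, so that $S(t)$ is the average of $F_L(t)$ over $L=T_0$. If $\Lambda_{t+r+w}<L$, the clock gains less than $L$ on $[0,t]$, and also on $[t+r,t+r+w]$. Stationarity and the definition of $a$ give

$$F_L(t+r+w)\le F_L(t)F_L(w)+a(r). \tag{13}$$

If $L\le m(w)$, then $F_L(w)\le1/2$. Hence, for all $L$,

$$F_L(t)F_L(w)\le\tfrac12F_L(t)+\tfrac12\mathbf 1\{L>m(w)\}.$$

Averaging over $L=T_0$, we obtain

$$S(t+r+w)\le\tfrac12S(t)+\tfrac12S_0\big(m(w)\big)+a(r). \tag{14}$$

Set $r=w=t/4$ and integrate over $0<t<R$. With $\Sigma_R=\int_0^RS\,dt<\infty$, the left side is at least $\frac23\Sigma_R$. Therefore

$$\tfrac23\Sigma_R\le\tfrac12\Sigma_R+2J+4\tau_c. \tag{15}$$

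Thus $\Sigma_R\le12J+24\tau_c$, and letting $R\to\infty$ proves Eq. (3).

For the tail, suppose that $S_0(m(t))+a(t)=O(t^{-b})$ with $b>0$. Set $r=w=\varepsilon t$, where $(1+2\varepsilon)^b=3/2$, and let $G(t)=t^bS(t)$. Equation (14) becomes

$$G\big((1+2\varepsilon)t\big)\le\tfrac34G(t)+C \tag{16}$$

for some constant $C$. Taking the supremum over $t\le R$ gives $\sup_{t\le R}G\le4C$ for every $R$. Hence $S(t)=O(t^{-b})$. When $S_0(m(t))\asymp t^{-b}$, Eq. (12) gives the matching lower bound.

To prove Eq. (5), choose $\delta>0$ with $(1+\delta)\theta/\beta\le\gamma$. The assumed limit law implies $m(t)\ge ct^{1/\beta}$ at large $t$, for some $c>0$. The function $S_0^{1+\delta}$ is itself a survival function, so the tail bound just proved gives

$$\big\langle S_0(\Lambda_t)^{1+\delta}\big\rangle=O\big(t^{-(1+\delta)\theta/\beta}\big). \tag{17}$$

The variables $t^{\theta/\beta}S_0(\Lambda_t)$ are therefore uniformly integrable. They converge in distribution to $c_0\Xi^{-\theta}$, so their means converge as well.

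The scheme of Ref. [9], with resampling every $\tau$, is periodic rather than stationary. It is covered by starting the second block at the first resampling time after $t$. Equation (14) then holds with $a(r)=\mathbf 1\{r<\tau\}$.

## Supporting Information

### S1. Bounds on the Median

For independent increments, truncated means are known to control the time needed to cross a level [14]. Combining quantiles with mixing coefficients is familiar from central limit theory [15]. Here we use both ideas to bound $m(t)$.

**Lower bound.** For $0<u<1$, define the nonincreasing function

$$W(u)=\min\left\{\frac{\tau_r}{u},\ \frac1{u^2}\int_0^\infty\min[a(r),u]\,dr\right\}. \tag{S1}$$

We claim that

$$m(t)\ge\tfrac12\,tM(u)\qquad\text{whenever}\qquad t\ge8W(u). \tag{S2}$$

Write $p(x)=P(\lambda>x)$, and let $O_x=\int_0^t\mathbf 1\{\lambda_r>x\}\,dr$ be the time spent above $x$. The covariance of the indicators at lag $r$ is at most each of $\rho(r)p(x)$, $a(r)$ and $p(x)$. For $x<Q(u)$ we have $p(x)>u$, and so

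$$\mathrm{Var}\,O_x\le2t\,p(x)^2\,W\big(p(x)\big)\le2t\,p(x)^2\,W(u). \tag{S3}$$

Now consider the truncated clock

$$V=\int_0^t\min[\lambda_r,Q(u)]\,dr=\int_0^{Q(u)}O_x\,dx.$$

Its mean is $t\int_0^{Q(u)}p(x)\,dx=tM(u)$. By Minkowski's inequality and Eq. (S3), its standard deviation is at most $\sqrt{2tW(u)}\,M(u)$. For $t\ge8W(u)$ this is at most half the mean. A median lies within one standard deviation of the mean, and $\Lambda_t\ge V$. This proves Eq. (S2).

**Upper bound.** If the rate never exceeds $Q(u)$ on $[0,t]$, then $\Lambda_t=V$. Markov's inequality gives $P(V>4tM(u))\le1/4$. Hence

$$m(t)\le4tM(u)\qquad\text{whenever}\qquad P\Big(\sup_{0\le r\le t}\lambda_r>Q(u)\Big)\le\tfrac14. \tag{S4}$$

**Constants.** Let $N_\eta(t)=tM(t^{-\eta})$. Since $M$ is nonincreasing, for any $c_1,c_2>0$ there are $c,C>0$ such that

$$N_\eta(ct)\le c_1tM(c_2t^{-\eta})\le N_\eta(Ct) \tag{S5}$$

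at large $t$. Constant factors, including the unit of time, therefore do not affect the convergence of $I_\eta$.

### S2. A Rate with Prescribed Distribution and Memory

To show that our conditions are sharp, we use a variant of the Poisson "storm" construction of extreme-value theory [16].

Choose a positive duration function $\ell(v)$ that is constant for $v>1$ and satisfies $\int_0^1dv/\ell(v)<\infty$. Draw a Poisson process of points $(t_i,v_i)\in\mathbb R\times(0,\infty)$ with intensity $dt\,dv/\ell(v)$. Each point is a pulse with mark $v_i$. It is active during $[t_i,t_i+\ell(v_i))$ and has height $q(v_i)$, where $q(v)=Q(1-e^{-v})$. Let $\lambda_t$ be the largest height among the pulses active at time $t$. This stationary process has three properties.

**Distribution.** The marks of the pulses active at a given time form a unit-rate Poisson process. The smallest mark $v$ is exponential, so $1-e^{-v}$ is uniform. Since $q$ is nonincreasing, $\lambda_t$ has distribution $g$, whatever the choice of $\ell$.

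**Exceedances.** The mean number of pulses with mark below $v_0$ that meet $[0,t]$ is $\int_0^{v_0}[1+t/\ell(v)]\,dv$. This is finite, so $\Lambda_t$ is finite. For $u\le1/2$, a pulse higher than $Q(u)$ has mark below $2u$. If $\ell$ is nonincreasing, we get

$$P\Big(\sup_{0\le r\le t}\lambda_r>Q(u)\Big)\le2u\left[1+\frac{t}{\ell(2u)}\right]. \tag{S6}$$

**Memory.** Condition on the pulses that cover all of $[0,t]$. The past and the future then depend on disjoint parts of the Poisson process, and are independent. The covariance of a past and a future indicator thus equals the covariance of their conditional probabilities.

These probabilities lie in $[0,1]$ and are constant on the event that no covering pulse exists. Their variances, and hence their covariance, are at most the probability that such a pulse exists. Bounding it by the mean number of covering pulses gives

$$a(t)\le\int_0^\infty\max\left[1-\frac{t}{\ell(v)},\,0\right]dv\le\big|\{v:\ell(v)>t\}\big|, \tag{S7}$$

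where $|\cdot|$ denotes length. If $\ell\le\tau$ everywhere, no pulse covers an interval of length $t\ge\tau$, and $\rho(t)=0$ for such $t$.

### S3. Classification of Rate Distributions (Derivation of Eqs. (10) and (11) and Table I)

#### S3.1 Finite relaxation time

*Class 1.* Equation (S2), with $u$ a sufficiently large multiple of $1/t$, gives $m(t)\ge N_1(ct)$ at large $t$. Hence $I_1<\infty$ implies $J<\infty$. Since $\tau_c\le\tau_r/4$, Eq. (3) gives a finite MFPT.

For tail exponent $\alpha<1$ we have $N_1(t)\asymp t^{1/\alpha}$. If $\rho$ decays exponentially, Eq. (16) then gives $S(t)=O(t^{-1/2\alpha})$ on the half-line.

*Class 2.* Markov's inequality gives $m(t)\le2\langle\lambda\rangle t$. Hence $J\ge\langle T_0\rangle/(2\langle\lambda\rangle)=\infty$.

*Class 3, infinite MFPT.* Resample the rate at Poisson rate $1/\tau$, so that $\rho(t)=e^{-t/\tau}$, or resample it every $\tau$. The mean number of values used in $[0,t]$ is at most $1+t/\tau$. Each exceeds $Q(u)$ with probability at most $u$. For $t\ge\tau$, Eq. (S4) therefore applies with $u=\tau/(8t)$ and gives $m(t)\le N_1(Ct)$. Thus $I_1=\infty$ implies $J=\infty$.

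Combined with Eq. (S2), this also shows that Poisson resampling has $m(t)\asymp t^{1/\alpha}$ for $\alpha<1$. On the half-line it therefore has $S(t)\asymp t^{-1/2\alpha}$.

*Class 3, finite MFPT.* Suppose that $\langle\lambda\rangle=\int_0^\infty q(v)e^{-v}dv=\infty$. Then $q$ is unbounded and nonintegrable at $v=0$. Choose levels $L_k>0$, $k\ge1$, with $S_0(L_k)\le4^{-k}$. Moving toward $v=0$, we can successively select disjoint intervals $\Delta_k\subset(0,1)$ such that

$$q\ge\frac{L_k}{\tau}\ \text{ on }\Delta_k,\qquad\int_{\Delta_k}q(v)\,dv=\frac{2^{-k}L_k}{\tau}. \tag{S8}$$

Set $\ell=L_k/q$ on $\Delta_k$ and $\ell=\tau$ elsewhere. Then $\ell\le\tau$ and $\int_0^1dv/\ell\le2/\tau$, so the process of Section S2 is well defined and has no memory beyond $\tau$.

Pulses with marks in $\Delta_k$ start at rate $2^{-k}/\tau$, and the clock advances by at least $L_k$ during each. One of them starts in $[0,2^k\tau]$ with probability $1-e^{-1}>1/2$. Hence $m(t)\ge L_k$ for $t\ge(2^k+1)\tau$, and

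$$J\le3\tau+\sum_{k\ge1}2^k\tau\,4^{-k}=4\tau. \tag{S9}$$

By Eq. (3), the MFPT is finite. This process belongs to all three memory classes of Table I.

#### S3.2 Power-law memory

Let $a(t)=O(t^{-\gamma})$ with $\gamma>1$. Then $\int_0^\infty\min[a(r),u]\,dr=O(u^{1-1/\gamma})$, so $W(u)=O(u^{-1/\eta})$. Equation (S2) gives $m(t)\ge N_\eta(ct)$. Since $\tau_c<\infty$, the condition $I_\eta<\infty$ implies a finite MFPT.

Conversely, take the pulse process with $\ell(v)=v^{-1/\gamma}$ for $v\le1$ and $\ell=1$ otherwise. By Eq. (S7), $a(t)\le t^{-\gamma}$ for $t\ge1$. For $2u=(8t)^{-\eta}$, the right side of Eq. (S6) equals $2u+1/8$, which is below $1/4$ at large $t$. Equation (S4) gives $m(t)\le N_\eta(Ct)$, so $I_\eta=\infty$ implies an infinite MFPT. This proves Eq. (10).

For tail exponent $\alpha<1$,

$$N_\eta(t)\asymp t^{1+\eta(1/\alpha-1)}. \tag{S10}$$

Thus $I_\eta<\infty$ exactly when $\theta[1+\eta(1/\alpha-1)]>1$, which is Eq. (11). For $\alpha\ge1$, $N_\eta(t)=O(t\ln t)$ and $I_\eta$ diverges.

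#### S3.3 Finite correlation time

If $\tau_c<\infty$, then $W(u)\le\tau_c/u^2$, so $m(t)\ge N_{1/2}(ct)$. On the half-line, Eq. (S10) gives a finite MFPT for $\alpha<1/3$.

For $\alpha\ge1/3$, take $\ell(v)=1/[v\ln^2(e^2/v)]$ for $v\le1$ and $\ell=1/4$ otherwise. This function is nonincreasing and integrable at $v=0$, so $\tau_c<\infty$ by Eq. (S7). For $u=1/(4\sqrt t\ln t)$, the right side of Eq. (S6) tends to $1/16$. Since $M(u)=O(u^{-2})$, Eq. (S4) gives $m(t)=O(t^2\ln^2t)$. The integral in Eq. (4) therefore diverges.

Finally, take a pulse process with constant $\ell$ and any tail exponent. Add an independent family of pulses with marks $v\in(0,1)$, durations $1/v$ and intensity $v\,dt\,dv$. Set the rate to zero whenever one of these is active. The tail exponent is unchanged.

At large $t$, the mean number of pulses covering $[0,t]$ is $1/(2t)$, and all of them belong to the new family. The argument leading to Eq. (S7) gives $a(t)\le1/(2t)$. A covering pulse stops the clock, so $S(t)\ge1-e^{-1/(2t)}$ and the MFPT is infinite.

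### S4. Diffusing Diffusivity (Derivation of Eq. (8))

We first find the limit law of the clock. This law is an instance of Béthencourt's theorem [11], which already shows that the stable index can differ from the tail exponent. We derive it directly, using the idea that a scattering length governs a weakly perturbed ground state [17]. The survival tail then follows from Eq. (5).

The generator of $Z_t$ is

$$\mathcal L=\tau^{-1}\big[z\partial_z^2+(\nu-z)\partial_z\big].$$

It is self-adjoint with respect to the stationary density $z^{\nu-1}e^{-z}/\Gamma(\nu)$. Its eigenfunctions are the Laguerre polynomials, with eigenvalues $-n/\tau$ for $n=0,1,\dots$, so $\rho(t)=e^{-t/\tau}$. Since $\nu>1$, the process never reaches zero. Also, $P(\lambda>x)\simeq x^{-\nu/\kappa}/\Gamma(\nu+1)$.

For $s>0$, the operator $H_s=-\mathcal L+sz^{-\kappa}$ dominates $-\mathcal L$, and so also has a discrete spectrum. Let $\mu(s)$ be its lowest eigenvalue, with eigenfunction $f_s\ge0$ and $\langle f_s^2\rangle=1$. The spectral gap of $\mathcal L$ gives

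$$1-\langle f_s\rangle^2\le\tau\mu(s). \tag{S11}$$

By the Feynman–Kac formula, $\langle e^{-s\Lambda_t}\rangle=\langle e^{-tH_s}1\rangle$. In the spectral expansion all terms are nonnegative, and the ground state has weight $\langle f_s\rangle^2$. Hence

$$[1-\tau\mu(s)]\,e^{-t\mu(s)}\le\langle e^{-s\Lambda_t}\rangle\le e^{-t\mu(s)}. \tag{S12}$$

To find $\mu(s)$ at small $s$, consider

$$\varphi(z)=\frac{2}{\Gamma(\beta)}\Big(\frac\xi2\Big)^\beta K_\beta(\xi),\qquad \xi=\frac{2\sqrt{s\tau}}{\kappa-1}\,z^{-(\kappa-1)/2}, \tag{S13}$$

where $K_\beta$ is the modified Bessel function. This function solves $z\varphi''+\nu\varphi'=s\tau z^{-\kappa}\varphi$. It increases from $0$ to $1$, and vanishes faster than any power as $z\to0$. Both $\mathcal L\varphi$ and $z^{-\kappa}\varphi$ are bounded, so $\varphi$ lies in the domain of $H_s$, and

$$H_s\varphi=z\varphi'/\tau. \tag{S14}$$

The differential equation shows that $z^\nu\varphi'$ increases with $z$. The small-$\xi$ expansion of $K_\beta$ gives its limit. We may therefore write

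$$z\varphi'(z)=A\,\Gamma(\nu)\,(s\tau)^\beta z^{1-\nu}\,h(\xi),\qquad 0\le h\le1,\quad h(0^+)=1. \tag{S15}$$

As $s\to0$, both $\varphi$ and $h$ tend to $1$ at each fixed $z$. Note also that $\Gamma(\nu)\langle z^{1-\nu}\rangle=1$.

Using $\varphi$ as a trial function gives

$$\tau\mu(s)\le\frac{\langle\varphi\,z\varphi'\rangle}{\langle\varphi^2\rangle}\le\frac{A(s\tau)^\beta}{\langle\varphi^2\rangle},\qquad \langle\varphi^2\rangle\to1. \tag{S16}$$

In particular $\mu(s)\to0$, so Eq. (S11) implies that $f_s\to1$ in mean square. For the reverse bound, pair Eq. (S14) with $f_s$ and use $\langle f_s\varphi\rangle\le1$:

$$\tau\mu(s)\ge\tau\mu(s)\langle f_s\varphi\rangle=\langle f_s\,z\varphi'\rangle. \tag{S17}$$

Equation (S15) and Fatou's lemma give $\liminf_{s\to0}\tau\mu(s)/(s\tau)^\beta\ge A$. Together with Eq. (S16), this shows that $\mu(s)\simeq A\tau^{\beta-1}s^\beta$.

Setting $s=\sigma t^{-1/\beta}$ in Eq. (S12), we conclude that $t^{-1/\beta}\Lambda_t$ converges in distribution to a positive variable $\Xi$ with $\langle e^{-\sigma\Xi}\rangle=\exp(-A\tau^{\beta-1}\sigma^\beta)$. Its negative moments are

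$$\langle\Xi^{-\theta}\rangle=\frac1{\Gamma(\theta)}\int_0^\infty\sigma^{\theta-1}\langle e^{-\sigma\Xi}\rangle\,d\sigma=\frac{\Gamma(\theta/\beta)}{\beta\,\Gamma(\theta)}\big(A\tau^{\beta-1}\big)^{-\theta/\beta}. \tag{S18}$$

Since $a(t)$ decays exponentially, Eq. (5) applies. Taking $\theta=1/2$ and $c_0=x_0\sqrt{2/\pi}$ gives Eq. (8).
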